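\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title{Exponential and polynomial Efron--Stein inequalities under the Dobrushin condition and under positive Ollivier curvature}
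\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the exponential Efron--Stein inequality, and the moment inequalities of Boucheron, Bousquet, Lugosi and Massart, for random variables satisfying the Dobrushin condition. The variables may take values in arbitrary Polish spaces, and the constants depend only on the Dobrushin coefficient. This solves a problem posed by Paulin (2014). The result is a special case of a theorem on reversible Markov chains. For a finite chain with Ollivier curvature $\kappa>0$ in the graph distance, the theorem gives
\[
\|(f-\E f)_+\|_p\le C\sqrt{p\,\kappa^{-1}\log(2/\kappa)}\;\big\|\sqrt{\Gamma_+f}\big\|_p\qquad(p\ge2),
\]
where $\Gamma_+$ is the one-sided carr\'e du champ, and the logarithm cannot be removed. Thus the concentration inequalities predicted by the Peres--Tetali conjecture are true up to this factor, although the conjecture itself fails by an arbitrarily large one. The proof combines a log-Sobolev inequality for Lipschitz test functions with a coupling that is steered towards coalescence.
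\end{abstract}

\section{Introduction}

A large part of the concentration theory for a function $f(X)$ of independent random variables $X=(X_1,\dots,X_n)$ can be derived from the quantity
\[
V^+:=\sum_{i=1}^n\E\big[(f(X)-f(X^{(i)}))_+^2\,\big|\,X\big],
\]
where $X^{(i)}$ is obtained by resampling the $i$th coordinate. The Efron--Stein inequality states that $\Var f(X)\le\E V^+$. \citet{BLM03} found an exponential version of it, and \citet{BBLM} proved the polynomial version
\begin{equation}\label{eq:BBLM}
\|(f(X)-\E f(X))_+\|_p\le C\sqrt p\,\big\|\sqrt{V^+}\big\|_p\qquad(p\ge2).
\end{equation}
These results assume no convexity, no boundedness and no Lipschitz property, and they hold for every product measure. Their applications fill several chapters of \citet{BLMbook}.

If the variables are dependent, $V^+$ still makes sense: one resamples $X_i$ from its conditional law given the other coordinates. The standard notion of weak dependence in this context is the Dobrushin condition. Under it, the variance bound was proved by \citet{Wu}, and bounded differences inequalities by several authors, including \citet{Chatterjee}. \citet{Paulin} went further, treating a subclass of the self-bounding functions and Talagrand's convex distance. At the end of his Section~6.1 he left the exponential and polynomial Efron--Stein inequalities for dependent variables as an open problem.

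The known route to such inequalities passes through entropy. A modified log-Sobolev inequality for the Glauber dynamics implies \eqref{eq:BBLM}, by \citet{APS}. Inequalities of this kind are available under Dobrushin-type conditions when the conditional probabilities are bounded from below, with constants that depend on the lower bound; see \citet{Marton}, \citet{GSS} and \citet{Blanca}. A lower bound is also assumed in the recent isoperimetric results of \citet{CCZ}. It excludes continuous variables, large alphabets and rare events. Moreover, it cannot simply be dropped: the Dobrushin condition alone implies no modified log-Sobolev inequality, even for two binary variables (Example~\ref{ex:mlsi}).

The same difficulty is familiar from the theory of discrete curvature. The Dobrushin condition gives the Glauber dynamics positive curvature in the sense of \citet{Ollivier}. Peres and Tetali conjectured that positive curvature implies a modified log-Sobolev inequality (see \citealp{ELL}). This would have given \eqref{eq:BBLM} for every positively curved reversible chain, with the carr\'e du champ in place of $V^+$. Concentration is known for Lipschitz functions \citep{Ollivier,ELL,FathiShu}. The conjecture itself holds when the coupling never increases distances \citep{Munch23,CMS}, which excludes most spin systems. In general it is false: \citet{Munch23} gave chains on three points with fixed curvature and arbitrarily small modified log-Sobolev constant. A log-Sobolev version that allows for the smallest transition probability was disproved by \citet{Munch25}.

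Our main contribution is to show that the Efron--Stein inequalities survive these counterexamples. They hold for every reversible chain that contracts an integer-valued metric. The constant is the inverse curvature times a logarithmic factor, which is necessary in general. It does not involve the size of the state space or the smallest transition probability. For the Glauber dynamics the logarithmic factor depends only on the Dobrushin coefficient, and we obtain a dimension-free solution of Paulin's problem.

The proof has two parts. First we show that a measure of small Fisher information lies within a small distance of every set of nearly full measure. This uses the contraction of log-Lipschitz constants, an idea taken from \citet{Munch23}, \citet{CMS} and \citet{CaputoSalez}. They need a distance non-increasing coupling; we do without one by considering only small Lipschitz constants. Second, we remove the remaining distance by speeding up those moves of the coupling that bring the two copies closer. This is a discrete relative of the coupling by change of measure of \citet{ATW}; controlled walks were also used by \citet{ELL}. The cost of the second step depends on the distance, and not on how unlikely the states involved are. This is why no lower bound on probabilities appears.

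Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:main} the main results. Section~\ref{sec:app} gives applications to self-bounding functions, to heavy-tailed optimisation problems and to random linear extensions. The first part of the proof is in Section~\ref{sec:pre}, and the second in Section~\ref{sec:proofs}. The Appendix contains three examples concerning sharpness.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega$ be a Polish space with a Borel probability measure $\mu$. All functions are assumed to be Borel measurable. We write $\mu(f)$ for the integral, $\langle f,g\rangle:=\mu(fg)$, $\|f\|_p$ for the norm in $L^p(\mu)$, and $\Ent(u):=\mu(u\log u)-\mu(u)\log\mu(u)$.

Let $P$ be a Markov kernel that is reversible with respect to $\mu$, and let $P_t:=e^{t(P-I)}$. Define
\[
\Gamma_+f(x):=\int(f(x)-f(x'))_+^2\,P(x,dx'),\qquad \gamma_p(f):=\big\|\sqrt{\Gamma_+f}\big\|_p .
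\]
If $\varphi$ is non-decreasing and $1$-Lipschitz, then $\Gamma_+(\varphi\circ f)\le\Gamma_+f$. By reversibility, the Dirichlet form $\cE(f,g):=\langle f,(I-P)g\rangle$ can be written as
\begin{equation}\label{eq:dirichlet}
\cE(f,g)=\iint_{f(x)>f(x')}(f(x)-f(x'))(g(x)-g(x'))\,\mu(dx)P(x,dx'),
\end{equation}
and one may equally integrate over $f(x)<f(x')$. In particular, $\cE(f):=\cE(f,f)=\mu(\Gamma_+f)$.

Throughout, $d$ is a bounded, integer-valued metric on $\Omega$ that is lower semicontinuous on $\Omega^2$. It need not generate the topology. The main examples are graph distances on finite sets and the Hamming distance on products of Polish spaces. We write $\Lip(f)$ for the Lipschitz constant with respect to $d$. A function is Lipschitz if and only if it is bounded.

\begin{definition}\label{def:contr}
Let $0<\kappa\le1$, $B\ge0$ and $\ell\ge1$. We call $P$ \emph{$(\kappa,B,\ell)$-contractive} if $P(x,\cdot)$ is concentrated on $\{x':d(x,x')\le\ell\}$ for every $x$, and there is a Markov kernel $Q$ on $\Omega^2$ with the following property. For all $x,y$, the measure $Q=Q((x,y),d(x',y'))$ is a coupling of $P(x,\cdot)$ and $P(y,\cdot)$, and the increment $\Delta:=d(x',y')-d(x,y)$ satisfies
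\begin{equation}\label{eq:contr}
\int\Delta\,dQ\le-\kappa\,d(x,y),\qquad\int\Delta_+\,dQ\le B\,d(x,y).
\end{equation}
For such a kernel we set
\[
R:=\ell\Big(1+\frac B\kappa\Big),\qquad K:=\frac{\log(eR)}{\kappa},\qquad\lambda_0:=\frac1{24R}.
\]
\end{definition}

\begin{remark}\label{rem:B}
The first inequality in \eqref{eq:contr} says that the Ollivier curvature is at least $\kappa$. The second is not an additional restriction: since $|\Delta|\le2\ell$, it always holds with $B=2\ell$. A smaller $B$ only improves the constant.
\end{remark}

Now let $\Omega=\Omega_1\times\dots\times\Omega_n$ be a product of Polish spaces, and let $X$ have law $\mu$. We write $x_{-i}$ for $x$ without its $i$th coordinate, and $x^{i,u}$ for $x$ with that coordinate replaced by $u$. We fix regular conditional laws $\mu_i(\cdot|x_{-i})$ of $X_i$ given $X_{-i}$, defined for all $x$, and put
\[
V^+f(x):=\sum_{i=1}^n\int\big(f(x)-f(x^{i,u})\big)_+^2\,\mu_i(du|x_{-i}).
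\]

\begin{definition}
A matrix $A=(a_{ij})$ with non-negative entries and zero diagonal is a \emph{Dobrushin interdependence matrix} for $X$ if
\[
\dtv\big(\mu_i(\cdot|x_{-i}),\mu_i(\cdot|y_{-i})\big)\le\sum_{j}a_{ij}\II[x_j\ne y_j]\qquad\text{for all } i,x,y.
\]
As in \citet{Paulin}, the \emph{Dobrushin condition} is $\|A\|_1:=\max_j\sum_ia_{ij}<1$.
\end{definition}

\section{Main results}\label{sec:main}

In what follows, $C_0:=900$ and $C_1:=4C_0^2$. We have not tried to optimise these constants. Bounds for lower deviations are obtained by replacing $f$ with $-f$.

\subsection{Efron--Stein inequalities for contractive chains}

\begin{theorem}\label{thm:main}
Let $P$ be reversible with respect to $\mu$ and $(\kappa,B,\ell)$-contractive. Then for every integrable $f$ and every $p\ge2$,
\begin{equation}\label{eq:moment}
\|(f-\mu(f))_+\|_p\le C_0\sqrt{pK}\,\big\|\sqrt{\Gamma_+f}\big\|_p .
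\end{equation}
Moreover,
\begin{equation}\label{eq:exp}
\mu\big(e^{f-\mu(f)}\big)\le\mu\big(e^{C_1K\,\Gamma_+f}\big).
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:proofs}. Applying \eqref{eq:exp} to multiples of $f$ and using Markov's inequality, we see that if $\Gamma_+f\le v$ almost everywhere, then
\begin{equation}\label{eq:tail}
\mu\big(f\ge\mu(f)+t\big)\le\exp\Big(-\frac{t^2}{4C_1Kv}\Big)\qquad(t\ge0).
\end{equation}
By Remark~\ref{rem:B}, the theorem contains the following statement.

\begin{corollary}\label{cor:ollivier}
Let $P$ be an irreducible reversible Markov chain on a finite set, with Ollivier curvature at least $\kappa\in(0,1]$ for its graph distance. Then \eqref{eq:moment}, \eqref{eq:exp} and \eqref{eq:tail} hold with $K$ replaced by $\kappa^{-1}\log(3e/\kappa)$.
\end{corollary}

\begin{remark}
The Peres--Tetali conjecture would have given the same inequalities with $K$ of order $\kappa^{-1}$. Example~\ref{ex:log} shows that this is false, and that $\kappa^{-1}\log(1/\kappa)$ is the correct order as $\kappa\to0$.
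\end{remark}

\subsection{Efron--Stein inequalities under the Dobrushin condition}

\begin{theorem}\label{thm:dob}
Let $X=(X_1,\dots,X_n)$ take values in a product of Polish spaces, and have a Dobrushin interdependence matrix with $\|A\|_1<1$. Put
\[
K_A:=\frac1{1-\|A\|_1}\log\frac{e}{1-\|A\|_1}.
\]
Then for every integrable $f$, every $p\ge2$ and every $\theta>0$,
\begin{align}
\|(f(X)-\E f(X))_+\|_p&\le C_0\sqrt{pK_A}\,\big\|\sqrt{V^+f(X)}\big\|_p,\label{eq:dobmoment}\\
\E\,e^{\theta(f(X)-\E f(X))}&\le\E\,e^{C_1K_A\theta^2\,V^+f(X)}.\label{eq:dobexp}
\end{align}
\end{theorem}

By Jensen's inequality, \eqref{eq:dobexp} implies the form used by \citet{BLM03}: if $s>0$ and $C_1K_A\theta s\le1$, then
\[
\log\E\,e^{\theta(f(X)-\E f(X))}\le C_1K_A\theta s\,\log\E\,e^{\theta V^+f(X)/s}.
\]

\begin{remark}\label{rem:weights}
Suppose instead that $\sum_iw_ia_{ij}\le\alpha w_j$ for all $j$, where $\alpha<1$ and the $w_i$ are positive integers. Our proof then gives Theorem~\ref{thm:dob} with $K_A$ replaced by $(1-\alpha)^{-1}\log\big(e\max_iw_i/(1-\alpha)\big)$. Example~\ref{ex:radius} shows that this dependence on the weights is of the right order. In particular, $\|A\|_1$ cannot be replaced by the spectral radius of $A$.
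\end{remark}

For functions with bounded differences there is also an entropy inequality. It controls both tails in terms of $V^+f$ and has no logarithmic factor.

\begin{theorem}\label{thm:ent}
In the setting of Theorem~\ref{thm:dob}, suppose that $|f(x)-f(y)|\le1$ whenever $x$ and $y$ differ in one coordinate. Then for $|\theta|\le(1-\|A\|_1)/24$,
\[
\Ent\big(e^{\theta f}\big)\le\frac{4\theta^2}{1-\|A\|_1}\,\mu\big(e^{\theta f}\,V^+f\big).
\]
\end{theorem}

\section{Applications}\label{sec:app}

In the first two subsections, $X$ is as in Theorem~\ref{thm:dob}.

\subsection{Self-bounding functions}

The results of \citet{Paulin} concern $*$-self-bounding functions, for which $g(x)-g(y)$ has to be controlled for all pairs $x,y$. We can now treat the original class of \citet{BLM09}, which is defined by changes of a single coordinate.

\begin{corollary}\label{cor:sb}
Let $a,b\ge0$. Let $g\ge0$ be integrable, and suppose that there are functions $g_i$ such that, for all $x$,
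\[
g_i(x_{-i})\le g(x)\quad(1\le i\le n),\qquad\sum_{i=1}^n\big(g(x)-g_i(x_{-i})\big)^2\le ag(x)+b .
\]
Put $v:=a\mu(g)+b$. Then
\[
\|(g-\mu(g))_+\|_p\le C_0\sqrt{pK_Av}+C_0^2\,pK_A\,a\qquad(p\ge2).
\]
If in addition $g(x)-g_i(x_{-i})\le1$ for all $i$ and $x$, then for $t>0$,
\[
\max\big\{\mu(g\ge\mu(g)+t),\ \mu(g\le\mu(g)-t)\big\}\le\exp\Big(-\frac{(1-\|A\|_1)\,t^2}{16v+(8a+48)t}\Big).
\]
\end{corollary}

\begin{proof}
Since $g(x^{i,u})\ge g_i(x_{-i})$, we have $V^+g\le ag+b$. The function $h:=\sqrt{ag+b}$ therefore satisfies $V^+h\le a^2$, and \eqref{eq:dobmoment} gives $\|h\|_p\le\sqrt v+C_0\sqrt{pK_A}\,a$. The first claim follows by applying \eqref{eq:dobmoment} to $g$.

For the second, let $c:=4/(1-\|A\|_1)$ and $F(\theta):=\log\mu(e^{\theta(g-\mu(g))})$. Theorem~\ref{thm:ent} gives $(F/\theta)'\le c(aF'+v)$ for $0<|\theta|\le(1-\|A\|_1)/24$. Integrating, we get $(1-ca\theta)F(\theta)\le cv\theta^2$ for positive $\theta$. For negative $\theta$ we have $F'\le0$, and we get $F(\theta)\le cv\theta^2$. The choice $|\theta|=(1-\|A\|_1)t/(8v+(4a+24)t)$ yields $F(\theta)\le|\theta|t/2$ in both cases, and Markov's inequality finishes the proof.
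\end{proof}

By Lemma~1 of \citet{BLM09}, the square of Talagrand's convex distance satisfies all these assumptions with $a=4$ and $b=0$. So the results of \citet{Paulin} on the convex distance are recovered, up to the value of the constant.

\subsection{Suprema and optimisation problems with heavy tails}

Let $\mathcal T$ be a finite set, and suppose that $Z:=\max_{t\in\mathcal T}\sum_i\phi_{t,i}(X_i)$ is integrable. Keeping a maximiser fixed while one coordinate is resampled, we find that
\[
V^+Z\le\Sigma^2:=\max_{t\in\mathcal T}\sum_{i=1}^n\int\big(\phi_{t,i}(X_i)-\phi_{t,i}(u)\big)_+^2\,\mu_i(du|X_{-i}).
\]
Hence $\|(Z-\E Z)_+\|_p\le C_0\sqrt{pK_A}\,\|\Sigma\|_p$. No exponential moments are needed, so this is out of reach of bounded differences inequalities. The following consequence covers the travelling salesman and assignment problems with dependent random edge costs.

\begin{corollary}
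Suppose that $\Omega_i=[0,\infty)$ and $\int u^2\mu_i(du|x_{-i})\le\sigma^2$ for all $i$ and $x$. Let $\mathcal C$ be a non-empty family of subsets of $\{1,\dots,n\}$, each of size at most $k$, and let $M:=\min_{C\in\mathcal C}\sum_{i\in C}X_i$. Then
\[
\PP(M\le\E M-t)\le\exp\Big(-\frac{t^2}{4C_1K_A\,k\sigma^2}\Big)\qquad(t\ge0).
\]
\end{corollary}

\begin{proof}
Take $Z=-M$ and $\phi_{C,i}(u)=-u\II[i\in C]$. Then $\Sigma^2\le k\sigma^2$, and \eqref{eq:dobexp} applies.
\end{proof}

\subsection{Random linear extensions}

Let $\mu$ be uniform on the linear extensions of an arbitrary partial order on $n\ge2$ elements. Let $\tau_kx$ be the result of exchanging the elements in positions $k$ and $k+1$ of $x$ if this gives a linear extension, and let $\tau_kx=x$ otherwise. Put $m:=(n^3-n)/6$, and consider the chain that applies $\tau_k$ with probability $k(n-k)/(2m)$ and otherwise stays put. \citet{BubleyDyer} showed that it has curvature at least $1/m$ for the path metric in which an exchange of positions $i<j$ has length $j-i$. By Remark~\ref{rem:B} it is $(1/m,2,1)$-contractive, and so $K\le4m\log n$. Theorem~\ref{thm:main} gives, for every $f$ and $p\ge2$,
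\[
\|(f-\mu(f))_+\|_p\le C_0\sqrt{2p\log n}\;\Big\|\Big(\sum_{k=1}^{n-1}k(n-k)\,(f-f\circ\tau_k)_+^2\Big)^{1/2}\Big\|_p .
\]

\section{Preliminary results}\label{sec:pre}

From now on, $P$ is reversible and $(\kappa,B,\ell)$-contractive. We first recall the Poincar\'e inequality, which settles the case of bounded $p$. We then study functions whose logarithm has a small Lipschitz constant.

\subsection{The Poincar\'e inequality}

For bounded $F\ge0$ and $s\ge2$, the inequality $r^{s/2}-u^{s/2}\le\frac s2r^{s/2-1}(r-u)$ for $r\ge u\ge0$, followed by H\"older's inequality, gives
\begin{equation}\label{eq:chain}
\cE(F^{s/2})\le\frac{s^2}4\,\|F\|_s^{s-2}\,\gamma_s(F)^2 .
\end{equation}
The next lemma is standard.

\begin{lemma}\label{lem:poincare}
For bounded $f$ and $s\ge2$, we have $\Var_\mu(f)\le\kappa^{-1}\cE(f)$ and
\[
\|(f-\mu(f))_+\|_s\le s\,\kappa^{-1/2}\gamma_s(f).
\]
\end{lemma}

\begin{proof}
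We may assume that $\mu(f)=0$ and $\|f\|_2=1$. By \eqref{eq:contr}, $P$ contracts Lipschitz constants by the factor $1-\kappa$, so $\Lip(P_tf)\le e^{-\kappa t}\Lip(f)$. As $d$ is bounded, $\langle f,P_tf\rangle=O(e^{-\kappa t})$. Jensen's inequality for the spectral measure of $f$ gives $\langle f,P_tf\rangle\ge e^{-t\cE(f)}$. Hence $\cE(f)\ge\kappa$.

Let $F:=f_+$. We have $\Var_\mu(F^{s/2})\ge\|F\|_s^{s-2}\big(\|F\|_s^2-\|F\|_{s/2}^2\big)$. By the first claim and \eqref{eq:chain},
\[
\|F\|_s^2\le\|F\|_{s/2}^2+\frac{s^2}{4\kappa}\gamma_s(f)^2 .
\]
Iterate until the exponent falls below $2$, and use $\|F\|_2^2\le\kappa^{-1}\gamma_2(f)^2$. The result is $\|F\|_s^2\le(1+s^2/3)\kappa^{-1}\gamma_s(f)^2$.
\end{proof}

\subsection{Log-Lipschitz functions}

\begin{lemma}\label{lem:cone}
If $u>0$ and $\Lip(\log u)\le\lambda_0$, then $\Lip(\log P_tu)\le e^{-\kappa t/2}\Lip(\log u)$ for all $t\ge0$.
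\end{lemma}

\begin{proof}
Let $\lambda:=\Lip(\log u)$, let $0<\delta\le1$, and put $P^{(\delta)}:=(1-\delta)I+\delta P$. Fix $x\ne y$ and write $D:=d(x,y)$. Since $u(x')\le e^{\lambda(D+\Delta)}u(y')$,
\[
P^{(\delta)}u(x)\le e^{\lambda D}\big(P^{(\delta)}u(y)+\delta J\big),\qquad J:=\int u(y')\big(e^{\lambda\Delta}-1\big)\,dQ .
\]
Almost surely under $Q$ we have $|\Delta|\le2\ell$ and $e^{-\lambda\ell}\le u(y')/u(y)\le e^{\lambda\ell}$. With $\eta:=3\lambda\ell$, it follows that
\[
J\le\lambda u(y)\int\big(e^{\eta}\Delta_+-e^{-\eta}\Delta_-\big)\,dQ\le\lambda u(y)\,D\,\big(-\kappa e^{-\eta}+2B\sinh\eta\big),
\]
where $\Delta_-:=\max(-\Delta,0)$. Because $\eta\le\kappa/(8(\kappa+B))$, the last bracket is at most $-3\kappa/5$. Also $P^{(\delta)}u(y)\le e^{1/24}u(y)\le\frac65u(y)$. Therefore $J\le-\frac12\lambda\kappa D\,P^{(\delta)}u(y)$, and
\[
P^{(\delta)}u(x)\le e^{\lambda D(1-\delta\kappa/2)}P^{(\delta)}u(y).
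\]
Thus $\Lip(\log P^{(\delta)}u)\le(1-\delta\kappa/2)\lambda$. Iterate this $N$ times with $\delta=t/N$, and let $N\to\infty$.
\end{proof}

Put $t_0:=2\kappa^{-1}\log4$ and $U:=P_{t_0}$. By Lemma~\ref{lem:cone}, $U$ contracts log-Lipschitz constants not exceeding $\lambda_0$ by the factor $1/4$. This makes it hypercontractive on such functions.

\begin{lemma}\label{lem:hyper}
If $u>0$ and $\Lip(\log u)\le\lambda_0$, then $\|Uu\|_4\le\|u\|_2$.
\end{lemma}

\begin{proof}
Let $\Phi(u):=\|Uu\|_4/\|u\|_2$ and $\tilde u:=U\big((Uu)^3\big)$. Since $U$ is self-adjoint,
\[
\|Uu\|_4^4=\langle u,\tilde u\rangle\le\|u\|_2\|\tilde u\|_2,\qquad
\|\tilde u\|_2^2=\langle(Uu)^3,U\tilde u\rangle\le\|Uu\|_4^3\,\|U\tilde u\|_4 .
\]
Hence $\Phi(u)\le\|\tilde u\|_2/\|Uu\|_4^3\le\Phi(\tilde u)$. Two applications of Lemma~\ref{lem:cone} give $\Lip(\log\tilde u)\le\frac3{16}\Lip(\log u)$. Iterating the map $u\mapsto\tilde u$, we obtain functions $u_k$ with $\Phi(u)\le\Phi(u_k)\le\sup u_k/\inf u_k$. The last ratio tends to $1$, because $d$ is bounded.
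\end{proof}

\subsection{A log-Sobolev inequality for Lipschitz test functions}

A log-Sobolev inequality would be equivalent to the following bound for all bounded $g$. We obtain it when $\Lip(g)$ is small. No regularity is required of $\phi$.

\begin{proposition}\label{prop:lsi}
Let $\phi\ge0$ be bounded with $\|\phi\|_2=1$, and let $\nu:=\phi^2\mu$. If $\Lip(g)\le\lambda_0$, then
\[
\nu(g)\le\log\mu(e^g)+\frac{12}\kappa\,\cE(\phi).
\]
\end{proposition}

\begin{proof}
We start from a bound of \citet{DV}. If $u$ is bounded away from $0$ and $\infty$, then reversibility and the arithmetic-geometric mean inequality give
\[
\nu\Big(\frac{Pu}u\Big)=\frac12\iint\Big(\phi(x)^2\frac{u(x')}{u(x)}+\phi(x')^2\frac{u(x)}{u(x')}\Big)\mu(dx)P(x,dx')\ge\langle\phi,P\phi\rangle=1-\cE(\phi).
\]
Applied to $P_tu$, this says that $\frac{d}{dt}\nu(\log P_tu)\ge-\cE(\phi)$. Hence
\begin{equation}\label{eq:DV}
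\nu(\log u)\le\nu(\log Uu)+t_0\,\cE(\phi).
\end{equation}

Let $\Theta$ be the supremum of $\nu(g)-\log\mu(e^g)$ over all $g$ with $\Lip(g)\le\lambda_0$. It is finite because $d$ is bounded. Given such a $g$, put $u:=e^{g/2}$ and $g_1:=4\log Uu$. Then $\Lip(g_1)\le\lambda_0$ by Lemma~\ref{lem:cone}, and $\log\mu(e^{g_1})\le2\log\mu(e^g)$ by Lemma~\ref{lem:hyper}. Using \eqref{eq:DV},
\[
\nu(g)-\log\mu(e^g)\le\tfrac12\big(\nu(g_1)-\log\mu(e^{g_1})\big)+2t_0\,\cE(\phi)\le\tfrac12\Theta+2t_0\,\cE(\phi).
\]
Therefore $\Theta\le4t_0\,\cE(\phi)\le12\kappa^{-1}\cE(\phi)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first construct the steered coupling and prove three estimates for it. We use them to obtain \eqref{eq:moment} for functions with small support, and then deduce the general case.

\subsection{The steered coupling}

Fix $\zeta>0$. For $x\ne y$, let $\beta=\beta(x,y)$ be the $Q$-probability of $\{\Delta<0\}$, and define
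\[
\xi=\xi(x,y;x',y'):=\sqrt{\zeta/\beta}\;\II[\Delta<0].
\]
For $x=y$, put $\xi:=0$. If $x\ne y$, then $\int\Delta_-\,dQ\ge\kappa d(x,y)\ge\kappa$. Since $\Delta_-\le2\ell$, we get $\beta\ge\kappa/(2\ell)$, so $\xi$ is bounded. Since $\Delta$ is an integer, we also have $\int\Delta_-\,dQ\ge\beta$, and so $\int\Delta_-\,dQ\ge\sqrt{\beta\kappa d(x,y)}$. Consequently,
\begin{equation}\label{eq:steer}
\int\xi^2\,dQ\le\zeta,\qquad\int(1+\xi)\Delta\,dQ\le-\kappa d(x,y)-\sqrt{\zeta\kappa d(x,y)} .
\end{equation}
Let $(X_t,Y_t)_{t\ge0}$ be the jump process on $\Omega^2$ with the bounded generator
\[
\cG F(x,y):=\int\big(F(x',y')-F(x,y)\big)(1+\xi)\,dQ .
\]
The diagonal is absorbing, by \eqref{eq:contr}. Let $\tau$ be its hitting time.

\begin{lemma}\label{lem:meet}
Let $\psi(r):=2\kappa^{-1}\log\big(1+\sqrt{\kappa r/\zeta}\big)$. Then $\E_{x,y}\,\tau\le\psi(d(x,y))$.
\end{lemma}

\begin{proof}
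The function $\psi$ is concave, with $\psi'(r)=1/(\kappa r+\sqrt{\zeta\kappa r})$. By \eqref{eq:steer}, $\cG(\psi\circ d)\le\psi'(d)\,\cG d\le-1$ off the diagonal. The claim follows from Dynkin's formula.
\end{proof}

Neither coordinate is a copy of the original chain. The next two lemmas show that the first bound in \eqref{eq:steer} limits the distortion.

\begin{lemma}\label{lem:Y}
For bounded $h$ and $T>0$, we have $\E_{x,y}\,h(Y_T)\le\log P_Te^h(y)+\zeta T/2$.
\end{lemma}

\begin{proof}
Let $w_t:=\log P_{T-t}e^h$, regarded as a function of the second coordinate. With $z:=w_t(y')-w_t(y)$,
\[
(\partial_t+\cG)w_t=\int\big(\xi z-(e^z-1-z)\big)\,dQ .
\]
The integrand is at most $0$ if $z<0$, and at most $\xi z-z^2/2\le\xi^2/2$ if $z\ge0$. So $(\partial_t+\cG)w_t\le\zeta/2$, and we integrate over $[0,T]$.
\end{proof}

The proof of the following lemma adapts the Littlewood--Paley argument of \citet{Stein} to the steered process.

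\begin{lemma}\label{lem:X}
Let $\sigma$ be a finite measure on $\Omega^2$ whose first marginal has a bounded density $\rho_0$ with respect to $\mu$. Then the first marginal of $\sigma_t:=\sigma e^{t\cG}$ has a bounded density $\rho_t$. Let $p\ge2$, $q:=p/(p-1)$ and $T>0$, and put
\[
H:=e^{(q-1)\zeta T/2}\|\rho_0\|_q .
\]
Then $\|\rho_t\|_q\le H$ for $0\le t\le T$, and for every bounded $f$,
\begin{equation}\label{eq:flux}
\langle f,\rho_0\rangle-\langle f,\rho_T\rangle\le\big(\sqrt{2pT}+T\sqrt\zeta\big)\,H\,\gamma_p(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $M:=1+\sup\xi$. Suppose that $\pi$ is a signed measure and that the first marginal of $|\pi|$ is at most $c\mu$. Since $\mu P=\mu$, the first marginal of $|\pi\cG|$ is then at most $2Mc\mu$. Expanding the exponential, we see that $\rho_t$ exists and is given by a power series in $t$ that converges in $L^\infty(\mu)$. This justifies the differentiations below.

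For a bounded function $h$ of the first coordinate,
\[
\frac d{dt}\langle h,\rho_t\rangle=-\cE(h,\rho_t)+\int\Big(\int\xi\,\big(h(x')-h(x)\big)\,dQ\Big)\,\sigma_t(dx,dy).
\]
As $\xi\ge0$, the Cauchy--Schwarz inequality and \eqref{eq:steer} give
\begin{equation}\label{eq:evol}
-\sqrt\zeta\,\big\langle\sqrt{\Gamma_+h},\rho_t\big\rangle\le\frac d{dt}\langle h,\rho_t\rangle+\cE(h,\rho_t)\le\sqrt\zeta\,\big\langle\sqrt{\Gamma_+(-h)},\rho_t\big\rangle .
\end{equation}

Write $\rho=\rho_t$, $N(t):=\mu(\rho^q)$ and $\cD(t):=\cE(\rho^{q-1},\rho)$. Since $1<q\le2$, concavity gives, for $0\le s<r$,
\[
s^{2-q}(r^{q-1}-s^{q-1})\le(q-1)(r-s),\qquad(q-1)\,r^{q-2}(r-s)\le r^{q-1}-s^{q-1}.
\]
By \eqref{eq:dirichlet}, these imply
\begin{equation}\label{eq:two}
\mu\big(\rho^{2-q}\,\Gamma_+(-\rho^{q-1})\big)\le(q-1)\cD,\qquad
\mu\big(\II[\rho>0]\,\rho^{q-2}\,\Gamma_+\rho\big)\le\frac{\cD}{q-1}.
\end{equation}

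At a fixed time $t$, take $h=\rho_t^{q-1}$ in the upper bound of \eqref{eq:evol}. By the Cauchy--Schwarz inequality and the first part of \eqref{eq:two},
\[
\frac{N'}q\le-\cD+\sqrt{\zeta(q-1)N\cD}\le-\frac{\cD}2+\frac{\zeta(q-1)}2N .
\]
It follows that $N(t)\le N(0)e^{q(q-1)\zeta t/2}\le H^q$ for $t\le T$, which is the first claim. Integrating once more,
\begin{equation}\label{eq:diss}
\frac q2\int_0^T\cD\,dt\le N(0)+\frac{q(q-1)\zeta}2\int_0^TN\,dt\le H^q .
\end{equation}

Note that $\Gamma_+\rho=0$ where $\rho=0$, and that $1/(q-1)\le p$. H\"older's inequality and the second part of \eqref{eq:two} therefore give
\[
\gamma_q(\rho_t)\le\sqrt{p\,\cD(t)}\;N(t)^{1/q-1/2}.
\]
By \eqref{eq:diss} and the Cauchy--Schwarz inequality in $t$,
\[
\int_0^T\gamma_q(\rho_t)\,dt\le\sqrt{2pT}\,H .
\]
Finally, \eqref{eq:dirichlet} shows that $\cE(f,\rho)\le\mu\big(\sqrt{\Gamma_+f}\sqrt{\Gamma_+\rho}\big)\le\gamma_p(f)\gamma_q(\rho)$. The lower bound in \eqref{eq:evol} now yields
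\[
-\frac d{dt}\langle f,\rho_t\rangle\le\gamma_p(f)\big(\gamma_q(\rho_t)+\sqrt\zeta\,H\big),
\]
and \eqref{eq:flux} follows by integration.
\end{proof}

\subsection{Functions with small support}

\begin{proposition}\label{prop:small}
Let $p\ge100$, and let $f\ge0$ be bounded with $\mu(f>0)\le e^{-p}$. Then
\[
\|f\|_p\le45\sqrt{pK}\,\gamma_p(f).
\]
\end{proposition}

\begin{proof}
We may assume that $\|f\|_p=1$. Write $\gamma:=\gamma_p(f)$ and $S:=\{f>0\}$. Since $K\ge1/\kappa$, there is nothing to prove unless
\begin{equation}\label{eq:gammasmall}
\gamma^2\le\frac{\kappa}{200p},
\end{equation}
so we assume this. Put
\[
T:=200K,\qquad\zeta:=\frac p{100T},\qquad\nu:=f^p\mu .
\]
We will steer a particle with initial law $\nu$ out of $S$, and then compare the resulting decrease of $f$ with \eqref{eq:flux}.

\emph{Step 1: $\nu$ is close to a set from which $S$ is hard to reach.}
By Markov's inequality, $\mu(P_T\II_S>e^{-p/2})\le e^{-p/2}$. By inner regularity, there is a compact set $G$ such that
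\[
P_T\II_S\le e^{-p/2}\ \text{ on }G,\qquad\mu(G^c)\le2e^{-p/2}.
\]
The function $g:=\min\{\lambda_0d(\cdot,G),\,p/2\}$ is lower semicontinuous, with $\Lip(g)\le\lambda_0$ and $\mu(e^g)\le3$. By \eqref{eq:chain} and \eqref{eq:gammasmall}, $\cE(f^{p/2})\le\kappa p/800$. Proposition~\ref{prop:lsi} gives $\nu(g)\le\log3+0.015p$. With $D:=p/(2\lambda_0)=12Rp$, we obtain
\begin{equation}\label{eq:near}
\nu\big(d(\cdot,G)>D\big)\le\frac{\log3+0.015p}{p/2}\le0.052 .
\end{equation}
The set $\{(x,y)\in\Omega\times G:d(x,y)\le D\}$ is closed and has compact sections. Such a set has a Borel projection and admits a Borel selection \citep[Theorem~28.8]{Kechris}. Hence there is a Borel map $y:\Omega\to G$ with $d(x,y(x))\le D$ whenever $d(x,G)\le D$.

\emph{Step 2: the steered particle leaves $S$.}
Run the steered coupling from $X_0\sim\nu$ and $Y_0:=y(X_0)$. We have $\kappa D/\zeta=240000\,R\log(eR)\le(490R)^2$, and so
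\[
\psi(D)\le2\kappa^{-1}\log(491R)\le13K .
\]
By \eqref{eq:near} and Lemma~\ref{lem:meet}, $\PP(\tau>T)\le0.052+0.065$.

Next apply Lemma~\ref{lem:Y} with $h=\frac p2\II_S$. Since $P_Te^h\le2$ on $G$,
\[
\PP(Y_T\in S)\le\frac{\log2+p/200}{p/2}\le0.024 .
\]
On the event $\{\tau\le T\}$ we have $X_T=Y_T$. Therefore
\begin{equation}\label{eq:out}
\PP(X_T\in S)\le\tfrac15 .
\end{equation}

\emph{Step 3: the decrease of $f$.}
Note that $f(X_0)>0$ almost surely. First let $\sigma$ be the law of $(X_0,Y_0)$ weighted by $f(X_0)^{-2}$. Then $\rho_0=f^{p-2}$, which has norm $1$ in $L^{p/(p-2)}(\mu)$. Lemma~\ref{lem:X}, with $p/2$ in place of $p$, gives
\[
\E\frac{f(X_T)^2}{f(X_0)^2}=\langle f^2,\rho_T\rangle\le\|f^2\|_{p/2}\,\|\rho_T\|_{p/(p-2)}\le e^{\zeta T/(p-2)}\le1.02 .
\]
Since $f$ vanishes outside $S$, the Cauchy--Schwarz inequality and \eqref{eq:out} yield
\[
\E\frac{f(X_T)}{f(X_0)}\le\sqrt{1.02/5}\le\tfrac12 .
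\]

Now let $\sigma$ be the law of $(X_0,Y_0)$ weighted by $f(X_0)^{-1}$. Then $\rho_0=f^{p-1}$, so $\|\rho_0\|_q=1$ and $\langle f,\rho_0\rangle=1$. We have just shown that $\langle f,\rho_T\rangle\le\frac12$. By \eqref{eq:flux},
\[
\tfrac12\le\big(\sqrt2+0.1\big)\,e^{1/198}\sqrt{pT}\,\gamma\le22\sqrt{pK}\,\gamma .\qedhere
\]
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Truncating $f$ at $\pm M$ does not increase $\Gamma_+f$. By Fatou's lemma, we may therefore assume that $f$ is bounded. For $p\le100$, \eqref{eq:moment} follows from Lemma~\ref{lem:poincare}. So let $p>100$, and write $\Gamma^*:=\sqrt{pK}\,\gamma_p(f)$.

For $s>0$, let $m_s:=\inf\{t:\mu(f>t)\le e^{-s}\}$. Then $\mu(f>m_s)\le e^{-s}\le\mu(f\ge m_s)$. For $100\le s\le p$, Proposition~\ref{prop:small} gives
\begin{equation}\label{eq:top}
\|(f-m_s)_+\|_s\le45\sqrt{s/p}\;\Gamma^* .
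\end{equation}
Since $\mu(f\ge m_{2s})\ge e^{-2s}$, we have $m_{2s}-m_s\le e^2\|(f-m_s)_+\|_s$. Choose the integer $J\ge0$ such that $s_*:=2^{-J}p$ lies in $[100,200)$. Summing over $s=p/2,\dots,p/2^J$, we obtain
\[
m_p-m_{s_*}\le45e^2\sum_{j\ge1}2^{-j/2}\,\Gamma^*\le803\,\Gamma^* .
\]
By Lemma~\ref{lem:poincare},
\[
m_{s_*}-\mu(f)\le e\,\|(f-\mu(f))_+\|_{s_*}\le e\,s_*\kappa^{-1/2}\gamma_p(f)\le39\,\Gamma^* .
\]
Together with \eqref{eq:top} for $s=p$, these bounds give $\|(f-\mu(f))_+\|_p\le887\,\Gamma^*$. This proves \eqref{eq:moment}.

To prove \eqref{eq:exp}, we use the inequality
\[
e^z\le1+z+z^2+2\sum_{k\ge2}\frac{z_+^{2k}}{(2k)!},
\]
which is valid for all real $z$. Let $z=f-\mu(f)$ and $W:=K\,\Gamma_+f$. By Lemma~\ref{lem:poincare}, $\mu(z^2)\le\mu(W)$. By \eqref{eq:moment}, $\mu(z_+^{2k})\le(2kC_0^2)^k\mu(W^k)$. Since $(2k)!\ge k!\,k^k$,
\[
\mu(e^z)\le1+\mu(W)+\sum_{k\ge2}\frac{(4C_0^2)^k\mu(W^k)}{k!}\le\mu\big(e^{C_1W}\big).\qedhere
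\]
\end{proof}

\subsection{The Dobrushin condition}

\begin{proof}[Proof of Theorem~\ref{thm:dob} and Remark~\ref{rem:weights}]
Let $w_i$ and $\alpha$ be as in Remark~\ref{rem:weights}. For the theorem, take $w_i=1$ and $\alpha=\|A\|_1$. The metric $d(x,y):=\sum_iw_i\II[x_i\ne y_i]$ is bounded, integer-valued and lower semicontinuous.

Let $P$ be the Glauber dynamics, which chooses $i$ uniformly and resamples $x_i$ from $\mu_i(\cdot|x_{-i})$. It is reversible, and $\Gamma_+f=V^+f/n$. Define $Q$ by choosing the same $i$ in both copies and using the maximal coupling of the two conditional laws; on Polish spaces this coupling can be chosen measurably in $(x,y)$. With $\delta_i:=\dtv(\mu_i(\cdot|x_{-i}),\mu_i(\cdot|y_{-i}))$,
\[
\sum_iw_i\delta_i\le\sum_j\II[x_j\ne y_j]\sum_iw_ia_{ij}\le\alpha\,d(x,y).
\]
Moreover,
\[
\int\Delta\,dQ=\frac1n\Big(\sum_iw_i\delta_i-d(x,y)\Big),\qquad\int\Delta_+\,dQ\le\frac1n\sum_iw_i\delta_i .
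\]
So $P$ is $\big((1-\alpha)/n,\ \alpha/n,\ \max_iw_i\big)$-contractive, and $R=\max_iw_i/(1-\alpha)$. Theorem~\ref{thm:main} now gives the result, since the factor $n$ cancels in $K\,\Gamma_+f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
Use the same chain with $w_i=1$, so that $\lambda_0=(1-\|A\|_1)/24$ and $\Lip(\theta f)\le\lambda_0$. Apply Proposition~\ref{prop:lsi} with $g=\theta f$ and $\phi$ proportional to $e^{g/2}$. This gives
\[
\Ent(e^{\theta f})\le12\kappa^{-1}\cE(e^{\theta f/2}).
\]
If $0<f(x)-f(x')\le1$, then for either sign of $\theta$,
\[
\big(e^{\theta f(x)/2}-e^{\theta f(x')/2}\big)^2\le\tfrac14\theta^2e^{|\theta|}\,e^{\theta f(x)}\big(f(x)-f(x')\big)^2 .
\]
Hence $\cE(e^{\theta f/2})\le\frac14\theta^2e^{|\theta|}\mu(e^{\theta f}\Gamma_+f)$. The claim follows, because $3e^{1/24}\le4$ and $\kappa^{-1}\Gamma_+f=V^+f/(1-\|A\|_1)$.
\end{proof}

\subsubsection*{Discussion}
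The logarithm in $K$ comes from Lemma~\ref{lem:meet}. Proposition~\ref{prop:lsi} leaves a distance of order $Rp$, whereas steering over a time $1/\kappa$ is only guaranteed to remove a distance of order $p$. The natural contraction needs a time of order $\kappa^{-1}\log R$ to close this gap. For general chains the loss is real. We do not know whether it is needed in Theorem~\ref{thm:dob} as $\|A\|_1\to1$. We also do not know whether a dimension-free version of that theorem holds when only the row sums of $A$ are bounded away from $1$.

\appendix
\section{Appendix: three examples}

The first example transfers the three-point construction of \citet{Munch23} to the Glauber dynamics.

\begin{example}[No modified log-Sobolev inequality]\label{ex:mlsi}
Let $0<\varepsilon\le1/3$, and give the points $00,10,01,11$ of $\{0,1\}^2$ masses proportional to $1,\varepsilon,\varepsilon,\varepsilon/3$. The conditional probability of a $1$ is either $\varepsilon/(1+\varepsilon)$ or $1/4$, so we can take $\|A\|_1=1/4$.

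Put $L:=\log(1/\varepsilon)$, and let $e^g$ take the values $1,\ (\varepsilon L^2)^{-1},\ (\varepsilon L^2)^{-1},\ 3/\varepsilon$ at these points. As $\varepsilon\to0$, we have $\Ent(e^g)\sim L$, whereas
\[
2\,\cE(e^g,g)\le\mu(e^g\,V^+g)=O(\log^2L).
\]
So no inequality $\Ent(e^g)\le C\,\cE(e^g,g)$ holds with a constant depending only on $\|A\|_1$. Approximate tensorisation of entropy implies such an inequality, so it fails as well. The example also shows that Theorem~\ref{thm:ent} cannot hold for all $\theta$.
\end{example}

\begin{example}[The logarithm in Corollary~\ref{cor:ollivier} is necessary]\label{ex:log}
Let $N\ge5$ and $\kappa:=1/(5N^2)$. On $\{0,\dots,N\}$, consider the birth and death chain with
\[
P(k,k+1)=\kappa(k+1)^2\quad(k<N),\qquad P(k,k-1)=\kappa\,k(k+3),
\]
which otherwise stays put. It is stochastically monotone, because $P(k,k+1)+P(k+1,k)\le1$. Its mean displacement from $k$ equals $\kappa(1-k)$ for $k<N$, and is at most this for $k=N$. The monotone coupling therefore shows that the curvature is at least $\kappa$. By stationarity, the mean of the reversible measure $\mu$ is at most $1$. Also $\mu(k)$ is proportional to $1/((k+1)(k+2)(k+3))$, so $\mu(N)\ge(N+3)^{-3}$.

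Let $f(k):=\log(k+1)$. Then $\mu(f)\le\log2$ and $\Gamma_+f\le4\kappa$. For $p:=\log(N+3)$,
\[
\frac{\|(f-\mu(f))_+\|_p}{\sqrt p\,\gamma_p(f)}\ge\frac{e^{-3}\log((N+1)/2)}{2\sqrt{\kappa\log(N+3)}}\ge c\,\sqrt{\kappa^{-1}\log(1/\kappa)},
\]
where $c>0$ is an absolute constant.
\end{example}

\begin{example}[The spectral radius is not enough]\label{ex:radius}
Let $n\ge2$, let $\PP(Z=k)$ be proportional to $16^{-k}$ for $0\le k\le n$, and put $X_i:=\II[i\le Z]$. With $x_0:=1$ and $x_{n+1}:=0$, we can take $\mu_i(1|x_{-i})=1$ if $x_{i+1}=1$, and $\mu_i(1|x_{-i})=x_{i-1}/17$ otherwise. The matrix whose only non-zero entries are $a_{i,i+1}=1$ and $a_{i,i-1}=1/16$ is then a Dobrushin interdependence matrix. It satisfies the condition of Remark~\ref{rem:weights} with $w_i=4^i$ and $\alpha=1/2$, so its spectral radius is at most $1/2$.

For $f(x):=\sum_ix_i$ we have $V^+f\le1$ almost surely, since only the last $1$ can turn into a $0$. But $\|(f-\mu(f))_+\|_n\ge n/20$. Thus the constant replacing $K_A$ in \eqref{eq:dobmoment} must be at least of order $n$, which is the order of $\log\max_iw_i$.
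\end{example}

\end{document}
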